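# Charge gap and dipole condensation in dipolar rotor chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large integer filling, the dipole-conserving Bose-Hubbard chain becomes a chain of quantum rotors. Field theory predicts that this chain is incompressible at every coupling, although finite systems can look compressible. We prove this prediction. The charge gap is nonzero for every ratio $J/U$ of hopping to repulsion, survives weak single-particle hopping, and is exponentially small in $\sqrt{J/U}$ at strong hopping. Dipolar long-range order is absent at all couplings. At strong hopping we also prove that the chain has a gapless neutral mode, with a structure factor of order $|q|^3$ and a static response of order $q^2$.

## I. Introduction and summary

Lattice bosons at integer filling normally lose their charge gap once the hopping is strong enough. Conservation of dipole moment, which emerges in strongly tilted lattices, is believed to change this in one dimension. A lone particle cannot move, while neutral particle-hole pairs can. Neutral excitations may then become gapless while charged ones do not.

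Two states compete at strong hopping. A harmonic expansion gives the *Bose-Einstein insulator* (BEI) [1], which is compressible, has dipolar long-range order, and has a structure factor $S(q)\sim q^2$. It is realized in lattice models from which vortices are removed by hand [2]. Lake, Lee, Han and Senthil [3], and independently Zechmann *et al.* [4], argued that vortices always turn it into an incompressible *dipole condensate* (DC), with $S(q)\sim|q|^3$.

This conclusion rests on an expansion in the vortex fugacity and on numerics, as does later work on the DC [5]. The numerics are delicate. In Ref. [3], Monte Carlo finds a nonzero compressibility above a size-dependent coupling, and the DMRG structure factor is fit better by $q^2$ than by $|q|^3$. That paper also raises the possibility of restoring the BEI by fine-tuning.

The general results on dipole symmetry that we know of do not decide the question. They include Mermin-Wagner theorems [6], filling constraints [7], and a lower bound on the charge gap by the neutral gap in quantum Hall models [8]. A bound of the last kind gives nothing in a gapless phase. The proposed mechanism resembles the melting of 2d smectics [9] and confinement in compact 3d electrodynamics [10], and the proofs of the latter use multiscale expansions [11]. Here we work directly with the Hamiltonian.

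We study the rotor model from which the field theory of Ref. [3] is derived, keeping both of that paper's dipolar hopping terms and a single-particle hopping $J_0$:

$$
H=\frac U2\sum_x n_x^2-\sum_x\Big[J_3\cos\nabla^2\phi_x+J_4\cos(\nabla^2\phi_x+\nabla^2\phi_{x+1})+J_0\cos\nabla\phi_x\Big].\tag{1}
$$

The sites form a ring of length $L\ge5$, and $n_x=-i\partial/\partial\phi_x$ is the deviation from an integer filling. The lattice derivatives are $\nabla g_x=g_{x+1}-g_x$ and $\nabla^2g_x=g_{x+1}-2g_x+g_{x-1}$. We abbreviate the hopping terms as $V=-\sum_aJ_a\cos(a\cdot\phi)$ and set $J=|J_3|+4|J_4|$ and $K=\sqrt{J/U}$. Then for all real $g$,

$$
\sum_a|J_a|(a\cdot g)^2\le J\|\nabla^2g\|^2+|J_0|\,\|\nabla g\|^2.\tag{2}
$$

Let $N=\sum_xn_x$, and let $E_N$ be the lowest energy at charge $N$. With $n_q=L^{-1/2}\sum_xe^{iqx}n_x$ and $0<|q|\le\pi$, the ground state structure factor and static response are

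$$
S(q)=\langle n_q^\dagger n_q\rangle,\qquad \chi(q)=2\langle n_q^\dagger(H-E_0)^{-1}n_q\rangle .
$$

Below, $c$ and $C$ are positive absolute constants, and $C_K$ depends only on $K$. None depends on $L$.

The main result is that the charge gap never closes.

**Theorem 1.** For any $J_3,J_4$, and for $|J_0|\le cUe^{-8\pi^2K}/(1+K^2)$,

$$
H-E_0\ge\Delta|N|,\qquad \Delta=\frac{cU\,e^{-16\pi^2K}}{1+K^2}.\tag{3}
$$

The density therefore does not respond at all to a chemical potential $|\mu|<\Delta$. The next two results determine the density correlations.

**Theorem 2.** For $J_0=0$ and any $J_3,J_4$, with $d_x=e^{i\nabla\phi_x}$ and $2\le r\le L/2$,

$$
\chi(q)\le \frac{C_K}{U}q^2,\qquad S(q)\le C_K|q|^3,\qquad|\langle d_0^\dagger d_r\rangle|\le\frac{C_K}{\sqrt{\ln r}}.\tag{4}
$$

**Theorem 3.** For $J_0=0$, $J_4\ge0$ and $J_3/U\ge C$,

$$
S(q)\ge c|q|^3,\qquad \chi(q)\ge cq^2/J,\tag{5}
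$$

and there is a neutral excitation of momentum $q$ and energy at most $CJ|q|$.

Finally, the exponential in Eq. (3) has the correct form.

**Theorem 4.** For $J_0=0$, $J_3>0$ and $J_4\geq0$, put $\xi=\exp\big[\frac{\pi}{12}\sqrt{J_3/(12U)}\big]$. For $\ell=L$, and for every odd $\ell<L$,

$$
\frac{UN^2}{2L}\le E_N-E_0\le\frac{UN^2}{2\ell}\Big(1+\frac{48\ell^2}{\xi^2}\Big)^2.\tag{6}
$$

These statements concern the rotor model. For bosons at a large but finite integer filling $\bar n$, we obtain the density plateau only up to an error $O(1/\bar n)$. Fractional fillings are not treated.

Section II bounds the cost of a phase slip, and Sec. III uses this bound to prove Theorem 1. Section IV treats the correlation functions, Sec. V the size of the gap, and Sec. VI the boson model. Two technical steps are given in the appendices.

## II. Ground state representation

$H$ is a Schrödinger operator on a torus, so its ground state $\psi_0(\phi)$ is unique and strictly positive. In particular it has $N=0$. Write an arbitrary smooth state as $\psi=F\psi_0$, and define

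$$
D_I=\sum_{x\in I}\|\psi_0\,\partial_{\phi_x}F\|^2 ,
$$

with $D$ denoting the sum over the whole ring. Integration by parts gives

$$
\langle\psi|H-E_0|\psi\rangle=\tfrac U2D.\tag{7}
$$

For real $g$, let $n(g)=\sum_xg_xn_x=-i\partial_g$. Since $\psi_0$ is real, $\langle\psi|n(g)|\psi\rangle=\mathrm{Im}\langle\psi|\psi_0\partial_gF\rangle$. Hence, for normalized $\psi$ and $g$ supported in $I$,

$$
|\langle n(g)\rangle_\psi|\le\|g\|\sqrt{D_I}.\tag{8}
$$

Taking $g=1$ gives the lower bound in Eq. (6). To go further we must use the compactness of $\phi$.

### A. A bound on the ground state

Let $\psi_0=e^{-W}$, and let $\Omega$ be the nonnegative square root of $(J\nabla^4-|J_0|\nabla^2)/U$. We claim that the Hessian of $W$ obeys

$$
W''(\phi)\le\Omega\quad\text{for all }\phi.\tag{9}
$$

This is a comparison of Brascamp-Lieb type [12], and follows from the maximum principle. The Schrödinger equation reads $\frac U2\sum_x[\partial_{\phi_x}^2W-(\partial_{\phi_x}W)^2]+V=E_0$. For $\epsilon>0$, let $\lambda$ be the maximum of $\partial_v^2W/[v\cdot(\Omega+\epsilon)v]$ over $\phi$ and $v\neq0$.

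At the maximizer, $W''v=\lambda(\Omega+\epsilon)v$, and $\partial_v^2W$ has zero gradient and nonpositive Laplacian in $\phi$. Applying $\partial_v^2$ to the Schrödinger equation and using Eq. (2) gives

$$
U\|W''v\|^2\le\partial_v^2V\le U\|\Omega v\|^2 .
$$

Thus $\lambda\le1$, and $\epsilon\to0$ proves Eq. (9).

Now let $g$ be the indicator function of an interval contained in an interval $I$. Since $\Omega\le K(-\nabla^2)+(|J_0|/U)^{1/2}(-\nabla^2)^{1/2}$, we have

$$
g\cdot\Omega g\le\omega_I\equiv2K+\sqrt{2|J_0||I|/U}.
$$

The function $s\mapsto W(\phi+sg)$ has period $2\pi$, so Taylor's formula gives $0\le\pm2\pi\partial_gW+2\pi^2\omega_I$. Therefore

$$
|\partial_g\ln\psi_0|\le\pi\omega_I.\tag{10}
$$

Call $g$ a *ramp* on $I$ if it vanishes outside $I$ and is nonincreasing on $I$, with values in $[0,1]$. A ramp is an average of interval indicators, so it also satisfies Eq. (10). When $J_0=0$ the bound does not depend on the length of the ramp. This is the first use of dipole conservation.

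### B. Phase slips

For a ramp $g$ on $I$, the operator $P_g=e^{2\pi in(g)}$ shifts $\phi$ by $2\pi g$ and so inserts a phase slip. Put $\Lambda=e^{2\pi^2\omega_I}$. For an integer $k\ge1$, Eq. (10) gives

$$
|F(\phi+2\pi kg)-F(\phi)|\,\psi_0(\phi+2\pi kg)\le\Lambda^k\int_0^{2\pi k}|\psi_0\partial_gF|(\phi+sg)\,ds .
$$

Taking $L^2$ norms,

$$
\|[P_g^k,F]\psi_0\|\le2\pi k\Lambda^k\sqrt{|I|D_I}.\tag{11}
$$

Now $P_g\psi=FP_g\psi_0+[P_g,F]\psi_0$, and the overlap of the first term with $\psi$ is $\int|F|^2\psi_0P_g\psi_0\ge0$. Every normalized state therefore satisfies

$$
\langle\cos2\pi n(g)\rangle_\psi\ge-2\pi\Lambda\sqrt{|I|D_I}.\tag{12}
$$

## III. The charge gap

As in Ref. [4], we use the integrated charge, or height. Each added particle raises the height by one, so the smoothed height must pass through a half-integer somewhere. By Eq. (12), a crossing located to within $R$ sites carries an energy at least of order $1/R$. We will show that locating it costs only $O(1/R^2)$, which is the second use of dipole conservation.

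Choose the integer $R=\lceil C_1(1+K^2)e^{8\pi^2K}\rceil$, with $C_1$ fixed below, and assume $|J_0|\le U/R$. On intervals of at most $4R$ sites we may take $\Lambda=e^{2\pi^2(2K+3)}$. Define

$$
\eta=(64\pi^2\Lambda^2)^{-1}=c\,e^{-8\pi^2K}.
$$

We will prove Eq. (3) with $\Delta=U\eta/(8R)$. For $L<12R$ this follows from the lower bound in Eq. (6). Complex conjugation reverses $N$, so it remains to treat $L\ge12R$ and a normalized smooth state $\psi$ of charge $N\ge1$.

### A. Measuring the height

Define $h:\mathbb Z\to\mathbb Z$ by $h_x-h_{x-1}=n_x$, so that $h_{x+L}=h_x+N$. This fixes $h$ up to an additive integer. Write $h(B)$ for its average over an interval $B$.

Up to sign, the $J_3$, $J_4$ and $J_0$ hops change $h$ by $\delta_{x-1}-\delta_x$, $\delta_{x-1}-\delta_{x+1}$ and $\delta_x$, repeated periodically. If $|B|\le L$, the resulting changes $s_a$ of $h(B)$ satisfy

$$
\sum_a|J_a|s_a^2\le\frac{2J}{|B|^2}+\frac{|J_0|}{|B|}.\tag{13}
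$$

To *measure* a function $X$ of the $n_x$ with precision $\delta$, we apply the Kraus operators $m(X-y)$, where $y$ is the outcome and

$$
m(s)=\delta^{-1/2}\cos(\pi s/2\delta)\ \text{ for }|s|\le\delta,\qquad m(s)=0\ \text{ otherwise}.
$$

Afterwards, $|X-y|\le\delta$ on every occupation configuration in the state.

Averaged over outcomes, the repulsion energy is unchanged. The expectation of a hop that changes $X$ by $s_a$ is multiplied by $\int m(s)m(s+s_a)\,ds$, which lies between $1-\pi^2s_a^2/(8\delta^2)$ and $1$. This is IMS localization [13] in the occupation basis. Measuring $h(B)$ thus raises the average energy by at most

$$
\frac{\pi^2}{8\delta^2}\Big(\frac{2J}{|B|^2}+\frac{|J_0|}{|B|}\Big).\tag{14}
$$

### B. Locating the charges

Let $j_*$ be the largest $j$ with $L/2^j\ge R$. At step $j=0,\dots,j_*$ we use the precision $\delta_j=2^{-(j_*-j)/4}/100$. Note that $2\sum_j\delta_j<1/6$.

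At step $0$ we measure $h([1,L])$ modulo $1$, which is a function of the $n_x$, using the periodized $m$. Given the outcome $y\in[0,1)$, we fix the additive integer in $h$ by requiring $|h([1,L])-y|\le\delta_0$. Since $2\delta_0+1/L<1$, two surviving configurations connected by a hop have heights that differ exactly as listed above. Equation (14) therefore applies to all later measurements.

A *marker* is a convex combination of $h(B)$ and $h(B')$, where $B$ and $B'$ are adjacent intervals. We have $h([L+1,2L])=h([1,L])+N$. So for each of the $N$ half-integers $z\in[y,y+N)$, some marker built from these two intervals lies within $\delta_0$ of $z$. We call $z$ its level.

At step $j\geq1$ we refine each marker as follows. Halve both of its intervals as evenly as possible, and measure the four averages, with outcomes $y_1,\dots,y_4$. The marker is a convex combination of the four averages. The same combination of the $y_i$ lies between $\min y_i$ and $\max y_i$, so it equals a convex combination of two consecutive $y_i$. The corresponding combination of two averages is the new marker. It differs from the old one by at most $2\delta_j$.

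The intervals at step $j$ have length $\lfloor L/2^j\rfloor$ or $\lceil L/2^j\rceil$, which is at least $2^{j_*-j}R$. There are at most $4N$ measurements per step. By Eq. (14), the total average cost is at most

$$
CN\sum_{k\ge0}2^{k/2}\Big(\frac J{4^kR^2}+\frac{|J_0|}{2^kR}\Big)\le C_2N\frac{J+U}{R^2},\tag{15}
$$

with $C_2$ absolute. Every final state has $N$ markers. Each occupies at most $4R$ sites and is within $1/6$ of its level on every configuration in that state.

### C. Energy of the located charges

Fix a normalized final state, and a marker occupying an interval $I$ with left endpoint $x$. The marker equals $h_x+n(g)$ for a ramp $g$ supported in $I$. Since $h_x$ is an integer, $\cos2\pi n(g)\le-1/2$ throughout the state. Equation (12) gives

$$
D_I\ge\eta/R.\tag{16}
$$

Markers may overlap, so these bounds cannot simply be added. Translate by $-L$ each marker that begins beyond $L$, which lowers its level by $N$. The levels are distinct modulo $N$, so they remain distinct.

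Divide the ring into cells of between $4R$ and $8R$ sites. Extend each cell by $4R$ sites to the right, obtaining an interval $I'$ of at most $12R$ sites. Each site lies in at most two such intervals. Suppose that $M$ markers begin in a given cell.

* If $M=1$, Eq. (16) gives $D_{I'}\ge\eta/R$.
* If $M\ge2$, the highest and lowest markers differ by at least $M-4/3\ge M/3$. Their difference is $n(g)$ with $|g|\le1$ and $g$ supported in $I'$. Equation (8) gives $D_{I'}\ge M^2/(108R)$.

In both cases $D_{I'}\ge\eta M/R$. Summing over cells gives $D\ge\eta N/(2R)$ in every final state. Averaging over outcomes and using Eqs. (7) and (15), we find for the original state

$$
\langle\psi|H-E_0|\psi\rangle\ge NU\Big(\frac\eta{4R}-C_2\frac{1+K^2}{R^2}\Big).
$$

Choose $C_1$ so that $R\ge8C_2(1+K^2)/\eta$. The right side is then at least $NU\eta/(8R)$, which proves Theorem 1.

Neither translation invariance nor the signs of the couplings were used. The dipolar terms may be replaced by any finite sum of terms $J_a\cos(b_a\cdot\nabla^2\phi+\text{const})$ with integer vectors $b_a$. Equations (2) and (13) then hold for any $J$ such that $\sum_a|J_a|(b_a\cdot v)^2\le J\|v\|^2$ for all $v$. Within this class, neither bounded disorder nor fine-tuning can restore the BEI.

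## IV. Correlations in the dipole condensate

We now set $J_0=0$. Being unique and positive, $\psi_0$ is invariant under $\phi_x\to\phi_x+2\pi x/L$. It thus lies in the sector with $N=0$ and $\sum_xxn_x\equiv0\pmod L$. In this sector the height normalized by $\sum_xh_x=0$ is integer valued, and we use this normalization from now on.

### A. Density response

We will show that every smooth $\psi=F\psi_0$ in this sector satisfies

$$
\sum_x|\langle\psi|h_x|\psi_0\rangle|^2\le C_KD.\tag{17}
$$

Treating real and imaginary parts separately, we may take $F$ real.

Let $\ell_j=\min(2^j,L)$, and let $h_x^j$ be the average of $h$ over $[x,x+\ell_j)$. This sequence starts at $h_x$ and ends at $0$. Each term has the form $h_x+n(g^j)$ with $g^j$ a ramp. Appendix A shows that in the ground state

$$
\langle|h_x^j|^{12}\rangle^{1/12}\le C_K\ell_j^{-1/4}.\tag{18}
$$

Introduce the function

$$
\Theta(z)=\frac1{252}\int_0^z|1-e^{2\pi is}|^{10}\,ds .
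$$

The integrand has mean $\binom{10}{5}=252$, so $\Theta(z)=z$ at integers. Hence $h_x=\sum_j[\Theta(h_x^j)-\Theta(h_x^{j+1})]$. Using again that $h_x$ is an integer,

$$
\Theta(h_x^j)-\Theta(h_x^{j+1})=\frac1{252}\int_0^1d\lambda\;n(\gamma)\,T^\dagger T,\tag{19}
$$

where $\gamma=g^j-g^{j+1}$, $T=(1-P_g)^5$, and $g=\lambda g^j+(1-\lambda)g^{j+1}$ is a ramp.

The operator $T$ is real and commutes with $\partial_\gamma$. Integration by parts gives

$$
\begin{aligned}
-2i\langle\psi|n(\gamma)T^\dagger T|\psi_0\rangle&=\int\big[(T\partial_\gamma\psi)(T\psi_0)-(T\psi)(T\partial_\gamma\psi_0)\big]\\
&=\int\Big[\big(T(\psi_0\partial_\gamma F)+[T,F]\partial_\gamma\psi_0\big)T\psi_0-([T,F]\psi_0)\,T\partial_\gamma\psi_0\Big].
\end{aligned}
$$

In the second line, the two terms with $F$ standing outside $T$ have cancelled.

Let $\ell=\ell_j$ and $I=[x,x+\ell_{j+1})$. Equation (10) gives $|\partial_\gamma\psi_0|\le4\pi K\psi_0$. Together with Eq. (11), this bounds the norms of the three factors containing $F$ by $C_K\sqrt{\ell D_I}$.

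The other two factors are small. As a function of the $n_x$, $|T|\le(2\pi)^5|\lambda h_x^j+(1-\lambda)h_x^{j+1}|^5$. Equation (18) and Hölder's inequality then give

$$
\|T\psi_0\|+\|n(\gamma)T\psi_0\|\le C_K\ell^{-5/4}.
$$

The matrix element of Eq. (19) is therefore at most $C_K\ell^{-3/4}\sqrt{D_I}$. Since $\sum_xD_I\le2\ell D$, its $\ell^2$ norm as a function of $x$ is at most $C_K\ell^{-1/4}\sqrt D$. The sum over $j$ converges, which proves Eq. (17).

Now take $\psi=(H-E_0)^{-1}h_q\psi_0$, where $h_q$ is defined like $n_q$. Equations (7) and (17) give $\langle h_q^\dagger(H-E_0)^{-1}h_q\rangle\le2C_K/U$. Since $n_q=(1-e^{iq})h_q$, this is the bound on $\chi$ in Eq. (4).

The $f$-sum rule with Eq. (2), and the Cauchy-Schwarz inequality, give

$$
f(q)\equiv\langle n_q^\dagger(H-E_0)n_q\rangle\le\tfrac12Jq^4,\qquad S(q)^2\le\tfrac12f(q)\chi(q).\tag{20}
$$

Hence $S(q)\le C_K|q|^3$.

### B. Absence of dipolar order

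We use the uncertainty argument of Pitaevskii and Stringari [14]. Put

$$
u_x=\frac1L\sum_{q\ne0}\frac{e^{iqx}-e^{iq(x-r)}}{|q|},\qquad \Gamma=u_0-u_r=\frac1L\sum_{q\neq0}\frac{2-2\cos qr}{|q|}\ge c\ln r,
$$

and let $X=\sum_xu_xh_x$. Since $\langle h_q^\dagger h_q\rangle\le C_K|q|$, we have $\langle X^2\rangle\le C_K\Gamma$.

The unitary $d_0^\dagger d_r$ preserves our sector and raises $X$ by $\Gamma$. Therefore

$$
\Gamma|\langle d_0^\dagger d_r\rangle|=|\langle[X,d_0^\dagger d_r]\rangle|\le2\sqrt{C_K\Gamma}.
$$

This completes the proof of Theorem 2.

### C. The gapless mode

The bounds so far would also hold in a Mott insulator. Appendix B proves that $S(q)\ge c|q|^3$ under the hypotheses of Theorem 3. Equation (20) then gives $\chi(q)\ge cq^2/J$, and the state $n_q\psi_0$ has excitation energy $f/S\le CJ|q|$. This proves Theorem 3.

The two-sided bounds also fix the energy scale of the density response. In the normalized spectral measure of $n_q$, the mean of $\omega$ is $f/S=O(|q|)$, and the mean of $1/\omega$ is $\chi/(2S)=O(1/|q|)$. Most of the weight thus lies at energies of order $|q|$, as expected for dynamical exponent $z=1$.

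For small $K$ the chain is fully gapped [15]. The neutral gap therefore closes as the hopping grows, while the charge gap stays open.

## V. Size of the gap and finite size effects

To prove Theorem 4, we first show that the angle $\alpha=\nabla^2\phi_x\in[-\pi,\pi]$ is rarely close to $\pm\pi$.

In the occupation basis, the off-diagonal elements of $H$ are nonpositive. Reversing the sign of one hopping term therefore cannot lower the ground state energy, so $H-E_0\ge-2J_3\cos\alpha$. We apply this to the state $G(\alpha)\psi_0$, with the Agmon-type weight [16]

$$
G=\max\big(e^{k(|\alpha|-2\pi/3)}-1,\,0\big),\qquad k^2=\frac{J_3}{12U}.
$$

Since $-2\cos\alpha\ge1$ wherever $G\neq0$, Eq. (7) gives

$$
J_3\langle G^2\rangle\le3U\langle G'^2\rangle\le6Uk^2(\langle G^2\rangle+1).
$$

Thus $\langle G^2\rangle\le1$ and $\langle(G+1)^2\rangle\le4$. The probability that $|\alpha|\ge5\pi/6$ is then at most $4e^{-\pi k/3}=4/\xi^4$.

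Let $\sigma$ be the continuous $2\pi$-periodic function that equals $\alpha$ for $|\alpha|\le5\pi/6$ and has slope $-5$ elsewhere. Let $w=1/\ell$ on the $\ell$ sites centered at $0$, or on the whole ring if $\ell=L$, and $w=0$ elsewhere. The equation $\nabla^2v=w-\delta_0$ has a solution supported on these sites with $|v|\le\ell$.

Define $\Phi=\phi_0+\sum_xv_x\sigma(\nabla^2\phi_x)$. The trial state $e^{iN\Phi}\psi_0$ has charge $N$, and

$$
\partial_{\phi_x}\Phi=w_x+\nabla^2[v(\sigma'-1)]_x .
$$

Since $\|\nabla^2\|\le4$, and $|\sigma'-1|$ is $6$ on the rare event above and zero otherwise,

$$
\sqrt D\le|N|\big(\ell^{-1/2}+48\,\ell^{3/2}/\xi^2\big).
$$

With Eq. (7), this proves Theorem 4.

Taking $\ell=L\ll\xi$ shows that $E_N-E_0$ equals the BEI value $UN^2/(2L)$ up to a relative error $O(L^2/\xi^2)$. Short chains therefore look compressible, in line with the Monte Carlo results of Ref. [3].

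Taking $\ell$ of order $\xi$ gives $E_1-E_0\le CU/\xi$ for $L\ge\xi$. Combining this with Theorem 1, at fixed $J_4/J_3$, large $K$ and $L\geq\xi$, the quantity $\ln[U/(E_1-E_0)]$ lies between two positive multiples of $\sqrt{J/U}$.

## VI. Bosons at large filling

Consider the boson Hamiltonian of Ref. [3],

$$
H_B=\frac U2\sum_x(b_x^\dagger b_x)^2-\sum_x\big(t_3b_{x-1}^\dagger b_x^2b_{x+1}^\dagger+t_4b_{x-1}^\dagger b_xb_{x+1}b_{x+2}^\dagger+\text{h.c.}\big),
$$

with $t_{3,4}=J_{3,4}/(2\bar n^2)$ and chemical potential $U\bar n+\mu$. Fix $U,J_3,J_4$, and let $\bar n$ be a large integer. We claim that for $|\mu|\le\Delta/2$, the density of any ground state is

$$
\rho=\bar n+O(1/\bar n),\quad\text{uniformly in }L.\tag{21}
$$

A BEI would instead have $\rho-\bar n\simeq\mu/U$.

Identify the boson Hilbert space with the rotor states having all $n_x=b_x^\dagger b_x-\bar n\ge-\bar n$. Each hopping amplitude contains four square roots. Their arguments are within $M=1+\max|n_x|$ of $\bar n$, where the maximum runs over the sites involved. Their product thus differs from $\bar n^2$ by at most $3\bar nM^2$.

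Up to a constant, the grand canonical boson Hamiltonian therefore equals $H-\mu N$ on this subspace, with an error bounded as a quadratic form by $(CJ/\bar n)\sum_x(1+n_x^2)$. Comparison with the state $n\equiv0$ shows that $\sum_x\langle n_x^2\rangle=O(L)$ in both $\psi_0$ and the boson ground state. By Theorem 1, the energy of the latter is at least $E_0+\frac\Delta2\langle|N|\rangle-O(L/\bar n)$.

For an upper bound, start from $\psi_0$, test at each site whether $n_x<-\bar n$, and reset $n_x$ to zero if so. This lowers the repulsion energy. Each reset has probability $O(\bar n^{-2})$, so each hopping expectation changes by $O(1/\bar n)$. Each $\langle n_x\rangle$ changes by at most $\langle n_x^2\rangle/\bar n$. The resulting boson state has energy at most $E_0+O(L/\bar n)$, and Eq. (21) follows.

## VII. Summary and outlook

The dipolar rotor chain at integer filling is incompressible at every coupling. At strong hopping it is also gapless, with the density correlations predicted for the dipole condensate. The charging energy of the BEI survives only up to lengths exponential in $\sqrt{J/U}$.

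The constants in our exponents are far from optimal, and the exact rate should be set by a phase slip action. We have also not proved that the dipole correlations decay as a power law. The largest remaining problems are an exact plateau at finite boson filling and the case of fractional filling. In both, the ground state is no longer known to be positive in the phase representation, so Eq. (12) needs a replacement.

## Appendix A: Height fluctuations

We prove Eq. (18) by a version of Herbst's argument [17]. Let $\ell=\ell_j<L$ and $X=h_x^j-h_x^{j+1}=n(\gamma)$. The gradient $\nabla\gamma$ is the difference of the two averaging weights, so

$$
\|\gamma\|\le\sqrt{2\ell},\qquad\|\nabla^2\gamma\|\le2\sqrt2/\ell,\qquad|a\cdot\gamma|\le4/\ell .
$$

For a real function $G$ of the occupations, the eigenvalue equation gives

$$
\langle G\psi_0|H-E_0|G\psi_0\rangle=-\frac12\sum_{n,n'}\overline{\psi_0(n)}H_{nn'}\psi_0(n')\,[G(n)-G(n')]^2 .
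$$

Take $G=e^{\lambda X/2}$. This is allowed because $V$ is a trigonometric polynomial, so $\psi_0(n)$ decays faster than any exponential. For $|\lambda|\le\ell$, the normalized state $G\psi_0$ has excitation energy at most

$$
2\sum_a|J_a|\sinh^2(\lambda\, a\cdot\gamma/4)\le\tfrac14\lambda^2J\|\nabla^2\gamma\|^2 .
$$

The mean of $X$ in that state is $\partial_\lambda\ln\langle e^{\lambda X}\rangle$. By Eqs. (7) and (8),

$$
|\partial_\lambda\ln\langle e^{\lambda X}\rangle|\le|\lambda|K\|\gamma\|\|\nabla^2\gamma\|\le4K|\lambda|\ell^{-1/2}.
$$

Integrating to $\lambda=\pm\ell^{1/4}$ gives $\langle\cosh(\ell^{1/4}X)\rangle\le e^{2K}$. Hence $\langle X^{12}\rangle^{1/12}\le C_K\ell^{-1/4}$. Summing over the scales from $\ell_j$ to $L$ with Minkowski's inequality gives Eq. (18).

## Appendix B: Comparison with the discrete Gaussian model

Here we prove $S(q)\ge c|q|^3$. The discrete Gaussian model has integer heights $m$ on a square lattice, with weight $\exp[-\frac\beta2\sum_{\langle ij\rangle}(m_i-m_j)^2]$. Consider it on a square of side $r$ with zero boundary values. Let $\mathsf C$ be its covariance, $\mathsf L$ the positive Dirichlet Laplacian, and $\mathsf C_0=(\beta\mathsf L)^{-1}$. We use two published facts.

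(i) Adding a linear source to a centered lattice Gaussian cannot decrease its covariance matrix [18].

(ii) One has $\mathsf C\le\mathsf C_0$. For every $\epsilon>0$ there is also a $\beta>0$ such that, for all $r$, $v\cdot\mathsf Cv\ge(1-\epsilon)\,v\cdot\mathsf C_0v$ whenever $v=\mathsf L\sigma$ and $\sigma$ is supported in the interior of a subsquare at distance at least $r/8$ from the boundary. This is the Fröhlich-Spencer theorem [19], obtained by expanding the bounds in Sec. 3.2 of Ref. [20] to second order.

Comparisons based on Ref. [18] and mixtures of centered Gaussians appear in Ref. [21]. We will use mixtures of shifted Gaussians of one fixed width.

### 1. Path integral

The ground state is the normalized limit of $e^{-\tau_*H}|n\equiv0\rangle$ as $\tau_*\to\infty$. Expand in the hopping and write $n=\nabla^2\theta$. A $J_3$ hop changes one $\theta_x$ by $\pm1$, and a $J_4$ hop changes two neighboring $\theta_x$ together by $\pm1$.

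The hops form a Poisson process on $[-\tau_*,\tau_*]$ with symmetric signs. Paths carry the weight $e^{-Q}$, where $Q=\frac U2\int\|\nabla^2\theta\|^2d\tau$, and obey $\theta(-\tau_*)=0$ and $\nabla^2\theta(\tau_*)=0$. Observables are evaluated at $\tau=0$.

For a real linear functional $X$ of the path, $\langle X^2\rangle$ cannot increase when we lower $J_4$, add a nonnegative quadratic form to $Q$, or impose a homogeneous linear constraint. This is an inequality of Ginibre and Fröhlich-Park type [22].

To prove it, superpose two independent copies of the path. Let $s$ be the list of hop signs in their sum, and $s'$ the list in their difference. The total action is $[Q(s)+Q(s')]/2$, so $s$ and $s'$ are independent and identically distributed given the hop positions and types.

The difference of $X^2$ between the copies is $X(s)X(s')$. The difference of a nonnegative quadratic form is a positive semidefinite bilinear form $B(s,s')$. So is the difference in the number of $J_4$ hops, which is $\sum s_is_i'$ over those hops. Twice the covariance of $X^2$ with either quantity is thus the average of $B(p,p)\ge0$, where $p$ is the conditional mean of $X(s)s$. This fixes the sign of the relevant derivatives. Constraints follow as limits of quadratic forms.

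We may therefore set $J_4=0$. Divide time into steps of length $\tau_0$, and put $m_{x,j}=\theta_x(j\tau_0)$. Using $\|\nabla\|\le2$,

$$
Q\le4U\tau_0\sum_j\|\nabla m_j\|^2+16U\sum_j\int_{j\tau_0}^{(j+1)\tau_0}\|\theta(\tau)-m_j\|^2d\tau .
$$

Replace $Q$ by the right side, and raise $4U\tau_0$ to $\beta/2$, assuming $4U\tau_0\le\beta/2$. The heights $m$ then have weight $e^{-\beta k^2/2}$ for a difference $k$ across a spatial bond. Across a temporal bond the weight is

$$
w(k)=\mathbb E\big[e^{-Q_1};\,\theta(\tau_0)=k\big],\qquad Q_1=16U\int_0^{\tau_0}\theta^2d\tau ,
$$

where $\theta$ is now a single random walk of total jump rate $J_3$, started at $0$.

### 2. The temporal weight

We first show that $\sup_k|\nabla^2\ln w(k)|$ can be made arbitrarily small by taking $J_3\tau_0$ large and then $U\tau_0$ small.

The random walk kernel is log-concave, and products and convolutions preserve log-concavity. The Trotter formula thus gives $\nabla^2\ln w\le0$.

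For the opposite bound, the duplication above gives $w(k)w(k')=\mathbb E[Z(k+k')Z(k-k')]$. Here the average is over the number $M$ and the times of the hops of two walks, and

$$
Z(l)=2^{-M}\sum_{s:\ \sum s_i=l}e^{-Q_1(s)/2}.
$$

Draw $s$ with its weight in $Z(0)$, and flip a uniformly chosen minus sign $s_i$. The exponent $Q_1/2$ increases by $2Q_1(s,e_i)+2Q_1(e_i)$, where $e_i$ is the $i$th unit vector. The second term is at most $32U\tau_0$. The average of the first over $i$ is $2[Q_1(s,\mathbf 1)-Q_1(s)]/M$, whose mean is nonpositive by the symmetry $s\to-s$.

There are $M/2$ possible flips, and each configuration in $Z(2)$ arises in $M/2+1$ ways. Jensen's inequality gives $Z(2)\ge\frac M{M+2}e^{-32U\tau_0}Z(0)$, and so

$$
\frac{w(k+1)w(k-1)}{w(k)^2}\ge e^{-32U\tau_0}\Big\langle\frac M{M+2}\Big\rangle_k .
$$

The last average is over two weighted walks that both end at $k$. Since $M\ge2|k|$, it is close to $1$ for large $|k|$, uniformly in the parameters. For each of the finitely many remaining $k$, it tends to $1$ at $U=0$ as $J_3\tau_0\to\infty$, and it is continuous in $U$. This proves the claim.

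Next, put $p_j=\ln[w(j+1)/w(j)]$ and

$$
\mathsf M_{kj}=e^{-\beta(k-j)^2/2}\,\frac{w(j)e^{p_j(k-j)}}{w(k)} .
$$

If $|\nabla^2\ln w|\le\epsilon'$, the logarithm of the fraction is at most $\epsilon'(k-j)^2$ in modulus. As $\epsilon'\to0$, $\mathsf M$ therefore converges in operator norm on $\ell^\infty(\mathbb Z)$ to convolution with $e^{-\beta k^2/2}$.

This convolution has a strictly positive Fourier transform, so it is invertible by Wiener's lemma. Its inverse sends $\mathbf 1$ to a positive constant. For small $\epsilon'$, the equation $\mathsf My=\mathbf 1$ thus has a positive solution, which means that

$$
w(k)=\sum_jy_j\,w(j)\,e^{p_j(k-j)-\beta(k-j)^2/2}.
$$

Hence, for any fixed $\beta$ and sufficiently large $J_3/U$, we can choose $\tau_0$ so that the law of $m$ is a mixture of discrete Gaussian models with linear sources.

### 3. The structure factor

Let $r=2\lceil1/|q|\rceil+1$, which is at most $L$. Place $\lfloor L/r\rfloor$ disjoint squares of side $r$, centered on the row $\tau=0$. Constrain $m$ to vanish outside their interiors. The squares are then independent and $m$ has mean zero, so their contributions to $\langle|\sum_xe^{iqx}m_{x,0}|^2\rangle$ add.

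Consider one square, with $x$ measured from its center. Let $u=\cos qx$ on the interior of its central row, where $\cos qx\ge1/2$, and let $u=0$ elsewhere. By the mixture representation and (i), the square contributes at least $u\cdot\mathsf Cu$.

We claim that $u\cdot\mathsf Cu\ge cr^2$. For bounded $r$ this is immediate. For large $r$, let $\sigma$ be a pyramid of height $1$ on the central square of half the side, and put $v=\mathsf L\sigma$. Then

$$
u\cdot\mathsf C_0v\ge cr/\beta,\qquad v\cdot\mathsf C_0v\le C/\beta,\qquad u\cdot\mathsf C_0u\le r^2/\beta .
$$

The last bound follows from $|u\cdot m|\le r(m\cdot\mathsf Lm)^{1/2}$, obtained by summing temporal differences up to the boundary.

Apply the Cauchy-Schwarz inequality to $\mathsf C_0-\mathsf C\ge0$. By (ii),

$$
u\cdot\mathsf Cv\ge(c-C\sqrt\epsilon)\,r/\beta .
$$

Fix $\epsilon$ so that the bracket is positive, which also fixes $\beta$. Then $u\cdot\mathsf Cu\ge(u\cdot\mathsf Cv)^2/(v\cdot\mathsf Cv)\ge cr^2$.

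Summing over the squares and letting $\tau_*\to\infty$, we obtain

$$
S(q)\ge(2-2\cos q)^2\,\frac{\lfloor L/r\rfloor\,cr^2}{L}\ge c|q|^3 .
$$
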